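\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newenvironment{proof}[1][Proof]{\par{\bf #1: }}{{\bf Q.E.D.}\par}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\G}{{\cal G}}
\newcommand{\W}{{\cal W}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\adeg}{\widehat{\rm deg}\,}
\newcommand{\Lie}{{\rm Lie}\,}
\newcommand{\pr}{{\rm pr}}
\newcommand{\re}{{\rm Re}\,}

\title{Deligne's lower bound for the Faltings height in higher dimension:
simple abelian varieties of Picard type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
By a theorem of Deligne, the least Faltings height of an elliptic curve
is $h_0=-0.74875\ldots$. It is an open question whether every abelian
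variety of dimension $g$ has height at least $gh_0$. We prove this for
the simple principally polarised abelian varieties of large dimension
on which the integers of an imaginary quadratic field act with signature
$(g-1,1)$. Their height is at least $gh_0+0.23$, and for infinitely many
$g$ this is optimal up to a bounded term. The proof reduces the height to
the degree of one eigenline of the Lie algebra, which is then estimated by
means of a Wronskian of the theta function.
\end{abstract}
\tableofcontents
\parindent=0pt
\parskip=5pt

\section{Introduction}

Consider an abelian variety $A$ of dimension $g$ over $\overline\Q$, with
a semi-stable model over a number field $K\subseteq\C$. Its (stable)
Faltings height $h(A)$ is the arithmetic degree, divided by $[K:\Q]$, of
the module of invariant $g$-forms on the N\'eron model, for the norms
$$
\|\alpha\|_\sigma^2=\frac1{(2\pi)^g}\Big|\int_{A_\sigma(\C)}
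\alpha\wedge\overline\alpha\Big|\qquad(\sigma:K\to\C).
$$
Let $k\subseteq\C$ be an imaginary quadratic field, with ring of integers
$\OO$, discriminant $-d$ and character $\chi$. The elliptic curves with
complex multiplication by $\OO$ share one height $h_k$. Put
$\beta:=L'(1,\chi)/L(1,\chi)$ and write $\gamma$ for Euler's constant.
The Chowla--Selberg formula reads
\begin{equation}\label{CS}
2h_k=\tfrac12\log d+\beta-\gamma-\log2\pi .
\end{equation}
For $k=\Q(\sqrt{-3})$ one finds the value
$$
h_0:=-\frac12\log\frac{\Gamma(1/3)^3}{\sqrt3\,\Gamma(2/3)^3}
=-0.748752\ldots
$$
The two basic lower bounds for the height are the following (see
\cite{D1} for (a), and \cite{Bo1} and the appendix of \cite{GR} for (b)).

\begin{theor}[Deligne, Bost]\label{Known}
{\rm(a)} If $g=1$, then $h(A)\geq h_0$, with equality only for the curve
of $j$-invariant $0$.

{\rm(b)} For any $g$, one has $h(A)\geq-\frac g2\log2\pi=-0.9189\ldots g$.
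\end{theor}

This raises the question whether Deligne's constant is the right one in
every dimension, i.e.\ whether
\begin{equation}\label{Quest}
h(A)\geq g\,h_0
\end{equation}
always holds. To our knowledge the question is open, and (b) is the best
general bound in print. It falls short of (\ref{Quest}) by about $0.17g$.

We answer the question for a class of simple abelian varieties in which
(\ref{Quest}) is nearly an equality. Say that $A$ is of {\it Picard type
over $k$} if it carries a principal polarisation and an action
$\iota:\OO\to{\rm End}(A)$ with two properties: the Rosati involution
induces complex conjugation on $\OO$, and $\iota(a)$ has characteristic
polynomial $(T-a)^{g-1}(T-\overline a)$ on $\Lie A$. For
$k=\Q(\sqrt{-3})$, this amounts to an automorphism of order three of the
polarised variety with eigenvalues $\zeta,\dots,\zeta,\overline\zeta$,
where $\zeta=e^{2\pi i/3}$. Our main result is:

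\begin{theor}\label{Main}
There is an absolute constant $g_0$ such that every simple abelian variety
$A$ over $\overline\Q$ of dimension $g\geq g_0$, which is of Picard type
over some imaginary quadratic field, satisfies
$$
h(A)\geq g\,h_0+0.23 .
$$
\end{theor}

For a fixed field, we locate the least height quite precisely.

\begin{theor}\label{Fine}
Fix $k$. Let $m_k(g)$ be the infimum of $h(A)-g\,h_k$ over the simple
abelian varieties of dimension $g\geq3$ which are of Picard type over $k$.
Then
\begin{description}
\item[(a)] $\liminf_{g\to\infty}m_k(g)\geq-6h_k-\gamma-2\log2\pi$;
\item[(b)] there is a constant $C_k$ such that $m_k(g)\leq C_k\log g$ for
all $g\geq3$ and $m_k(g)\leq C_k$ for infinitely many $g$.
\end{description}
\end{theor}

For $k=\Q(\sqrt{-3})$ the constant in (a) is $0.2395\ldots$. It follows
that $h_0$ is a limit from above of quotients $h(A)/\dim A$ with $A$
simple. Among the heights of elliptic curves, on the contrary, $h_0$ is
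isolated (\cite{Lo}, \cite{BMR}).

We do not prove (\ref{Quest}) in general. The theorem \ref{Main} leaves
out the dimensions below $g_0$ (which we have not computed), the other
signatures and the non-principal polarisations.

The proof of the lower bounds has two parts. The first shows that $h(A)$
differs from $(g-2)h_k$ only by the degrees of two lattices in the
one-dimensional eigenspace of $\Lie A$. Identities of this kind go back to
Gross \cite{Gr}. K\"ohler and Roessler \cite[Sec.~5]{KR} obtain them,
modulo logarithms of the ramified primes, from the arithmetic fixed point
formula (see also \cite{MR}). Bruinier and Howard \cite{BH} have an exact
version on unitary Shimura varieties of odd discriminant. We include a
proof, because we need the exact value at every place. Its use of integral
$p$-adic Hodge theory follows \cite{AGHM} and \cite{YZ}.

The second part is the new one. It bounds the degree of the eigenline
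independently of $g$. We differentiate the theta function about $g$ times
along this line. At the infinite places, $n$ derivatives cost a factor
$\sqrt{n!}$. We show that at the finite places they gain the $n$-th
factorial of the ring $\OO$, in the sense of \cite{Bh}, which compensates
this up to a factor exponential in $n$. Gaining divisibility from $p$-th
powers of derivations is an idea of the Chudnovskys and of Bost
(\cite{CC}, \cite{Bo3}), and the final averaging over torsion points is
modelled on the proof of \ref{Known} (b). Part (b) of the theorem
\ref{Fine} is a short deduction from known formulae for C.M. heights.

Section 2 relates the height to the eigenline. Section 3 contains the
divisibility statement. In section 4 we construct the Wronskian and
estimate it at all places. In section 5 we deduce the two theorems.

{\bf Conventions.} The absolute value $|\cdot|_v$ at a place $v$ of $K$
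extends the usual one on $\Q$, and $n_v:=[K_v:\Q_v]/[K:\Q]$. The degree
$\adeg$ of a hermitian line bundle over $\OO_K$ is
$-\sum_vn_v\log\|e\|_v$, for any non-zero element $e$. It is unchanged by
finite extensions of $K$, which we make freely. We assume $k\subseteq K$.
A vector space $V$ over an extension of $K$ on which $\OO$ acts splits as
$V^+\oplus V^-$, where $a\in\OO$ acts by $a$ and by $\overline a$
respectively. The projections are denoted by $\pr^\pm$.

\section{The height and the degree of an eigenline}

Let $A$ be of Picard type over $k$, with all its structure defined over
$K$. Let $\G$ be the identity component of its N\'eron model, a
semi-abelian scheme, and let $\ft:=\Lie\G$. At an infinite place we use
the norm $\|u\|^2=\pi H(u,u)$ on $\ft$, where $H$ is the hermitian Riemann
form of the polarisation. The period lattice has covolume $1$ for $H$, so
that $\adeg\det\ft=-h(A)$. The spaces $\ft_K^+$ and $\ft_K^-$ are
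orthogonal, by the condition on the Rosati involution. The line $\ft_K^-$
contains the two lattices
$$
\ell:=\ft\cap\ft_K^-\ \subseteq\ \fq:=\pr^-(\ft).
$$
Write $\OO=\Z[a]$. The endomorphism $\iota(a)-a=(\overline a-a)\pr^-$
preserves $\ft$, and $\overline a-a=\pm\sqrt{-d}$. Hence
$\sqrt{-d}\,\fq\subseteq\ell$ and
\begin{equation}\label{Index}
\adeg\fq\leq\adeg\ell+\tfrac12\log d .
\end{equation}

We begin with a local statement. Let $v$ be a place above $p$, let $C$ be
the completion of $\overline K_v$ and fix a generator of $\Z_p(1)$. Let
$G$ be a $p$-divisible group over $\OO_C$ with an action of $\OO$, whose
Tate module $T$ is free of rank $n$ over $\OO_p:=\OO\otimes\Z_p$. Let $r$
and $s$ be the dimensions of $(\Lie G)_C^+$ and $(\Lie G)_C^-$, and put
$$
\delta(G):=\det(\pr^+\Lie G)\otimes
\det(\omega_{G^\vee}\cap\omega_{G^\vee,C}^+).
$$
The $+$ part of the Hodge--Tate sequence
$0\to(\Lie G)_C\to T\otimes C\to\omega_{G^\vee,C}\to0$ identifies
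$(\det_{\OO_p}T)\otimes_{\OO_p}C$ with $\delta(G)_C$. Let $\nu(G)$ be the
valuation of a generator of $\det_{\OO_p}T$ with respect to the lattice
$\delta(G)$.

\begin{lemma}\label{Local}
The number $\nu(G)$ depends only on $n,r$ and $s$.
\end{lemma}
\begin{proof}
We use the following facts from \cite[Lecture 14]{SW}. Finite free
Breuil--Kisin--Fargues modules over $A_{\rm inf}$ are equivalent,
compatibly with tensor products, to pairs $(T,\Xi)$, where $T$ is a finite
free $\Z_p$-module and $\Xi$ is a $B_{\rm dR}^+$-lattice in
$T\otimes B_{\rm dR}$. The module $M$ of $G$ corresponds to the Tate
module and to the lattice defined by the Hodge--Tate filtration. Its de
Rham specialisation is the Lie algebra $N$ of the universal vector
extension of $G$, which is an extension of $\Lie G$ by $\omega_{G^\vee}$.

The module $M$ is free over $R:=A_{\rm inf}\otimes\OO_p$. If $p$ is
unramified in $k$, this holds because
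$R\simeq A_{\rm inf}\times A_{\rm inf}$. Otherwise let $\varpi$ be a
uniformiser of $\OO_p$. Multiplication by $p/\varpi$ embeds $M/\varpi M$
in $M/pM$. Thus $M/\varpi M$ is finitely generated and torsion free over
the valuation ring $R/\varpi R$, hence free. A basis lifts to a basis of
$M$, since $M$ is $\varpi$-adically complete and has no $\varpi$-torsion.

Consequently $\det_RM$ is again a finite free Breuil--Kisin--Fargues
module. Its pair consists of $\det_{\OO_p}T$ and of a lattice whose two
components have rank one and relative positions $r$ and $s$. Therefore
$\det_RM$ is determined by $\det_{\OO_p}T$, $r$ and $s$. The same is then
true of its de Rham specialisation $\det_{\OO\otimes\OO_C}N$, together
with its Hodge--Tate isomorphism.

It remains to recover $\delta(G)$. As $N$ is free over $\OO\otimes\OO_C$,
we have $N\cap N_C^+=\sqrt{-d}\,\pr^+N$. This gives an exact sequence
$$
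0\to\sqrt{-d}^{\,-1}(\omega_{G^\vee}\cap\omega_{G^\vee,C}^+)\to\pr^+N\to
\pr^+\Lie G\to0,
$$
whence $\delta(G)=\sqrt{-d}^{\,n-r}\,\pr^+\det_{\OO\otimes\OO_C}N$.
\end{proof}

\begin{prop}\label{Ident}
The equality $h(A)=(g-2)h_k-\adeg\ell-\adeg\fq$ holds.
\end{prop}
\begin{proof}
Consider the hermitian line bundle
$\delta(A):=\det(\ft/\ell)\otimes\fq^\vee$, whose degree is
$-h(A)-\adeg\ell-\adeg\fq$. The polarisation identifies $\omega_{A^\vee}$
with $\ft^\vee$, and $\omega_{A^\vee}\cap\omega_{A^\vee,K}^+$ with
$\fq^\vee$. Thus $\delta(A)_K=\det H_1^{\rm dR}(A)^+$.

Let $A_0$ be a product of $g$ elliptic curves with complex multiplication
by $\OO$, the action on the last one being conjugated. It is of Picard
type, and $\adeg\delta(A_0)=-(g-2)h_k$. So it is enough to show that
$\delta(A)\simeq\delta(A_0)$.

Choose the curves so that there is an isomorphism of $\OO$-modules
$$
\psi:{\det}_\OO H_1(A(\C),\Z)\to{\det}_\OO H_1(A_0(\C),\Z).
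$$
The signatures agree, so $\psi$ respects the Hodge structures. It is thus
an absolute Hodge class \cite[Th.~2.11]{D2}. After an extension of $K$, its
de Rham component gives an isomorphism
$\psi_{\rm dR}:\delta(A)_K\to\delta(A_0)_K$. We check that $\psi_{\rm dR}$
preserves the norm at each place.

Let $\sigma:K\to\C$ and $\Lambda:=H_1(A_\sigma(\C),\Z)$. The alternating
Riemann form on $\Lambda$ can be written ${\rm Tr}_{k/\Q}(b/\sqrt{-d})$,
for a unimodular hermitian form $b$ with values in $\OO$. The Hodge
decomposition is orthogonal for $b$. On each of its two pieces, $b$ is a
universal multiple of the metric chosen above. Hence the squared norm on
$\det_\OO\Lambda\subseteq\delta(A)_\sigma$ is a universal multiple of
$|\det b|$. Now the Betti component of $\psi$ at $\sigma$ is an
isomorphism of lattices, because the \'etale components are. An invertible
$\OO$-module carries only one unimodular hermitian form, up to sign. So
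$\psi_{\rm dR}$ is an isometry at $\sigma$.

Let now $v$ be a place above $p$. Define $\nu(A)$ as above, using $T_pA$
and $\delta(A)$. By \cite{Bl}, the $p$-adic and de Rham components of
$\psi$ correspond under the de Rham comparison isomorphism, and hence
under the Hodge--Tate one. We thus have to prove that $\nu(A)=\nu(A_0)$.

Raynaud's uniformisation presents $A_C$ as the quotient, by a lattice $Y$,
of an extension of an abelian scheme $B$ by a torus $S$ over $\OO_C$. The
Hodge--Tate sequence of $A$ is filtered by those of $S[p^\infty]$,
$B[p^\infty]$ and $Y\otimes\Q_p/\Z_p$ (cf.\ \cite{CI}). Moreover
$\ft\otimes\OO_C$ is an extension of $\Lie B$ by $\Lie S$, and
$\omega_{A^\vee}\otimes\OO_C$ is an extension of $Y\otimes\OO_C$ by
$\omega_{B^\vee}$. Both extensions split over $\OO\otimes\OO_C$, because
$Y\otimes\OO_C$ and the $\OO_C$-dual of $\Lie S$ are projective over this
ring. Therefore
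$$
\nu(A)=\nu\big(S[p^\infty]\times B[p^\infty]\times
(Y\otimes\Q_p/\Z_p)\big).
$$
The group on the right has $(n,r,s)=(g,g-1,1)$, and so has
$A_0[p^\infty]$. The lemma \ref{Local} gives $\nu(A)=\nu(A_0)$.
\end{proof}

\section{Invariant differential operators along an eigenline}

The $n$-th factorial of $\OO$ is the ideal
$$
n!_\OO:=\prod_\fp\fp^{\,\sum_{i\geq1}\lfloor n/{\rm N}\fp^i\rfloor},
$$
where $\fp$ runs over the maximal ideals of $\OO$ (see \cite{Bh}). Its
size is given by a known analogue of Stirling's formula, whose proof we
recall.

\begin{lemma}\label{Stirling}
For fixed $k$, one has $\log{\rm N}(n!_\OO)=\log n!-\beta n+o(n)$.
\end{lemma}
\begin{proof}
In this proof $\Lambda$ is von Mangoldt's function. The left side equals
$\sum_{m\leq n}(1+\chi(m))\Lambda(m)\lfloor n/m\rfloor$, which is
$$
\log n!+n\sum_{m\leq n}\frac{\chi(m)\Lambda(m)}m-
\sum_{m\leq n}\chi(m)\Lambda(m)\Big\{\frac nm\Big\}.
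$$
By the prime number theorem for arithmetic progressions, the first sum
tends to $-\beta$ and $\sum_{m\leq x}\chi(m)\Lambda(m)=o(x)$. Fix $T>1$.
In the second sum, the terms with $m\leq n/T$ contribute $O(n/T)$. The
others contribute $o(n)$ by partial summation, as $\{n/m\}$ has variation
$O(T)$ in that range. Now let $T$ grow.
\end{proof}

Fix a finite place $v$ of $K$. Let $\fp$ be the prime of $\OO$ below it,
of norm $q=p^f$, and let $\varpi\in\OO$ be a uniformiser at $\fp$. Denote
by $U$ the algebra of invariant differential operators on $\G$ over
$\OO_v$. It is commutative and torsion free, and $U\otimes K_v$ is the
symmetric algebra of $\ft\otimes K_v$.

\begin{prop}\label{Div}
Let $\partial$ be a generator of $\ell\otimes\OO_v$. For each $n\geq0$
there is a polynomial $P_n\in K_v[X]$ of degree $n$, whose leading
coefficient generates $(n!_\OO)^{-1}\OO_v$, such that
$P_n(\partial)\in U$.
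\end{prop}

For the torus with character group $\OO$, this would be the existence of
the usual integer-valued polynomials on $\OO$. To treat an arbitrary
reduction, we use ramified Witt vectors. Let $\W\subseteq U^{\bf N}$ be
the set of the sequences $(w_0,w_1,\dots)$ of the form
\begin{equation}\label{Ghost}
w_i=\sum_{j=0}^i\varpi^jx_j^{\,q^{i-j}},\qquad x_j\in U .
\end{equation}
We need three standard facts about it (see \cite[Sec.~1.2]{FF}).
\begin{description}
\item[(1)] $\W$ is an $\OO_\fp$-subalgebra of $U^{\bf N}$. It is stable
under the map $V:(w_0,w_1,\dots)\mapsto(0,\varpi w_0,\varpi w_1,\dots)$.
\item[(2)] $\W$ contains every sequence $(c_i)$ in $\OO_\fp$ with
$c_i\equiv c_{i-1}\bmod\varpi^i$ for $i\geq1$.
\item[(3)] If $(u_0,u_1,\dots)$ is the sequence of ghost components of a
$p$-typical Witt vector of $U$, then $(u_0,u_f,u_{2f},\dots)\in\W$.
\end{description}

\begin{lemma}\label{Witt}
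There is an element $(w_i)$ of $\W$ such that $w_0=\partial$ and
$w_i\in K_v\partial$ for all $i$.
\end{lemma}
\begin{proof}
Let $\phi(t)$ be a formal curve in $\G$ over $\OO_v$ with $\phi(0)=0$.
Write $\log\phi(t)=\sum_{n\geq1}m_nt^n/n$, with $m_n\in\ft\otimes K_v$.
Translation by $\phi(t)$ is an element of $1+tU[[t]]$, and by Taylor's
formula it equals $\exp(\sum m_nt^n/n)$. If we write it as
$\prod(1-y_nt^n)^{-1}$, then $y_n\in U$ and $m_n=\sum_{e|n}ey_e^{n/e}$. So
$m_1,m_p,m_{p^2},\dots$ are the ghost components of the Witt vector
$(y_1,y_p,y_{p^2},\dots)$. By (3), we have $(m_{q^i})_i\in\W$. Since $\G$
is smooth, we may choose $\phi$ with $m_1=\partial$.

Suppose first that $p$ is unramified in $k$, and write $\OO=\Z[a]$. The
same argument for the curve $\iota(a)\phi$ gives
$(\iota(a)m_{q^i})_i\in\W$. We have $\pr^-=(\iota(a)-a)/(\overline a-a)$,
and $\overline a-a$ is a unit of $\OO_\fp$. By (1), the sequence
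$w_i:=\pr^-m_{q^i}$ lies in $\W$, and it has the required form.

Suppose now that $p$ is ramified, so that $q=p$. The curve
$\iota(\varpi)\phi(t)-\phi(\overline\varpi t)$ has the coefficients
$m'_n=(\iota(\varpi)-\overline\varpi^{\,n})m_n$. In particular $m'_1=0$,
so its Witt vector has first coordinate zero. Deleting this coordinate
gives a Witt vector with ghost components $m'_{p^{i+1}}/p$ $(i\geq0)$.
This sequence therefore lies in $\W$. Consider the units
$$
c_i:=\frac p{\varpi\,(\varpi-\overline\varpi^{\,p^{i+1}})}\in\OO_\fp .
$$
They satisfy $c_i\equiv c_{i-1}\bmod\varpi^{p^i-1}$, and $p^i-1\geq i$. By
(1) and (2), the set $\W$ contains
$$
w:=(m_{p^i})_i-V\big((c_im'_{p^{i+1}}/p)_i\big).
$$
We have $w_0=\partial$, and for $i\geq1$
$$
w_i=m_{p^i}-\frac{\iota(\varpi)-\overline\varpi^{\,p^i}}
{\varpi-\overline\varpi^{\,p^i}}\,m_{p^i}.
$$
This vector is killed by $\pr^+$, so it lies in $K_v\partial$.
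\end{proof}

\begin{proof}[Proof of proposition \ref{Div}]
Let $x_i\in U$ be the coordinates (\ref{Ghost}) of the sequence given by
the last lemma. Normalise the valuation so that $\varpi$ has valuation
$1$. We claim that $x_i$ is a polynomial in $\partial$ of degree $q^i$,
with leading coefficient of valuation $-(q^i-1)/(q-1)$.

This is true of $x_0=\partial$. For $i\geq1$ we have
$\varpi^ix_i=w_i-\sum_{j<i}\varpi^jx_j^{q^{i-j}}$, where $w_i$ has degree
at most one. By induction, the $j$-th term of the sum has degree $q^i$ and
leading coefficient of valuation $j-(q^i-q^{i-j})/(q-1)$. This decreases
strictly with $j$ for $0\leq j\leq i-1$. So the term $j=i-1$ dominates,
which proves the claim.

Let now $n=\sum n_iq^i$ be the expansion of $n$ in base $q$. The product
$\prod x_i^{n_i}\in U$ has degree $n$ in $\partial$. Its leading
coefficient has valuation
$-\sum_in_i(q^i-1)/(q-1)=-\sum_{i\geq1}\lfloor n/q^i\rfloor$.
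\end{proof}

\section{A Wronskian of the theta function}

Let $L$ be a symmetric line bundle on $A$ which defines the polarisation,
rigidified at the origin. Let $\theta$ be a non-zero section of $L$, with
divisor $\Theta$. We give $L$ its canonical metric at every place. For $v$
finite, let $\|\theta\|_v$ be the supremum of the norm of $\theta$ on
$A(\overline K_v)$. For $v$ infinite, let it be the $L^2$-norm for the
Haar measure $\mu$ of mass one. Bost's form of the key formula of
Moret-Bailly gives
\begin{equation}\label{Key}
\sum_vn_v\log\|\theta\|_v\leq\frac12h(A)+\frac g4\log2\pi .
\end{equation}
Indeed, by \cite[Th.~4.10]{Bo2} (see also \cite[Sec.~6]{dJS}), the right
side is minus the degree of the lattice in $H^0(A,L)$ defined by the
Moret-Bailly models of $(A,L)$. Every algebraic point extends to a section
of such a model, so the elements of this lattice have supremum at most one
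at the finite places.

Over $\C$, the section $\theta$ is given by a theta function $\vartheta$
on $\Lie A$. If $X,Y,Z$ are invariant vector fields, then
$XYZ\log\vartheta$ is periodic. It does not change when $\vartheta$ is
multiplied by the exponential of a polynomial of degree at most two. It
can be described algebraically as follows. By the theorem of the cube,
\begin{equation}\label{Cube}
F(y,y_1,y_2,y_3):=\prod_{I\subseteq\{1,2,3\}}
\theta\Big(y+\sum_{i\in I}y_i\Big)^{(-1)^{3-\#I}}
\end{equation}
is a rational function on $A^4$, defined up to a constant factor. One
applies $X,Y,Z$ to $\log F$ in the variables $y_1,y_2,y_3$ and then sets
these to zero. We denote the resulting rational function on $A$ by
$XYZ\log\theta$.

Given a basis $X_1,\dots,X_g$ of $\ft_K$ and a non-zero
$\partial\in\ft_K^-$, we define
$$
f_i:=X_i\partial^2\log\theta,\qquad
J:=\det(\partial^jf_i)_{1\leq i\leq g,\ 0\leq j<g},\qquad
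s:=J\,\theta^{g+2}.
$$
The function $J$ is alternating and multilinear in the $X_i$, and
homogeneous of degree $g(g+3)/2$ in $\partial$.

\begin{lemma}\label{Nonzero}
If $A$ is simple, then $J\neq0$.
\end{lemma}
\begin{proof}
We work over $\C$. As $A$ is simple, every non-trivial complex
one-parameter subgroup is Zariski dense. Suppose that $J=0$ and choose
$x\notin\Theta$. The meromorphic functions $z\mapsto f_i(x+z\partial)$
have vanishing Wronskian, so they are linearly dependent. By density, the
same linear relation holds on $A$. Thus $X\partial^2\log\theta=0$ for some
$X\neq0$.

Let $u$ be a local equation of a component of $\Theta$ at a general point,
and let $m$ be the multiplicity of this component. Then
$$
X\partial^2\log\theta=2m\,(Xu)(\partial u)^2u^{-3}+O(u^{-2}).
$$
Hence $X$ or $\partial$ is everywhere tangent to the component. The
component is then stable under a dense subgroup of $A$, which is absurd.
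\end{proof}

\begin{lemma}\label{Wron}
The function $J\vartheta^{g+2}$ is the determinant of the square matrix
whose columns, indexed by $0\leq j\leq g+1$, are
$$
\big(\partial^j\vartheta,\ j\,\partial^{j-1}\vartheta,\
X_1\partial^j\vartheta,\ \dots,\ X_g\partial^j\vartheta\big).
$$
In particular, $s$ is a regular section of $L^{\otimes(g+2)}$.
\end{lemma}
\begin{proof}
At a point $x$, this determinant is the Wronskian at $z=0$ of the
functions $\vartheta(x+z\partial)$, $z\,\vartheta(x+z\partial)$ and
$(X_i\vartheta)(x+z\partial)$. Dividing all of them by the first one
divides the Wronskian by $\vartheta^{g+2}$. We are left with the Wronskian
of $1$, $z$ and the $X_i\log\vartheta$. This is
$\det(\partial^jX_i\log\vartheta)_{1\leq i\leq g,\ 2\leq j\leq g+1}=J$.
\end{proof}

In the next two lemmata, the $X_i$ and $\partial$ are taken over the
completion at the place considered.

\begin{lemma}\label{Arch}
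Let $v$ be infinite. If the $X_i$ are orthonormal and $\|\partial\|=1$,
then
$$
\int\log\|s\|\,d\mu\leq(g+2)\log\|\theta\|_v+
\frac12\sum_{j=0}^{g+1}\log\big(j!\,(g+2j+1)\big).
$$
\end{lemma}
\begin{proof}
We may assume that $X_1=\partial$ and $\|\theta\|_v=1$. Choose $\vartheta$
so that $\|\theta(z)\|=|\vartheta(z)|e^{-\pi H(z,z)/2}$, with $H$ linear
in its first variable. The operators $\nabla_i:=X_i-\pi H(X_i,z)$ act on
the smooth sections of $L$ and commute with each other. Their adjoints
$\nabla_i^*=-\overline X_i$ annihilate $\theta$, and
$[\nabla_i^*,\nabla_l]=\delta_{il}$. Hence, for every multi-index
$\alpha$,
\begin{equation}\label{Landau}
\int\|\nabla^\alpha\theta\|^2d\mu=\alpha!\,.
\end{equation}

Fix $x$ and put
$\vartheta_x(z):=\vartheta(z)e^{-\pi H(z,x)+\pi H(x,x)/2}$. This theta
function gives the same $J$, and
$|X^\alpha\vartheta_x(x)|=\|\nabla^\alpha\theta(x)\|$. Apply the lemma
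\ref{Wron} to $\vartheta_x$. Hadamard's inequality gives
$\|s(x)\|^2\leq\prod_{j=0}^{g+1}Q_j(x)$, where
$$
Q_j:=\|\nabla_1^j\theta\|^2+j^2\|\nabla_1^{j-1}\theta\|^2+
\sum_{i=1}^g\|\nabla_i\nabla_1^j\theta\|^2 .
$$
By (\ref{Landau}), the integral of $Q_j$ is
$j!+j\cdot j!+(j+1)!+(g-1)j!=j!\,(g+2j+1)$. Jensen's inequality finishes
the proof.
\end{proof}

\begin{lemma}\label{Finite}
Let $v$ be finite. If the $X_i$ form a basis of $\ft\otimes\OO_v$ and
$\partial$ generates $\ell\otimes\OO_v$, then for all
$x\in A(\overline K_v)$
$$
\|s(x)\|\leq\|\theta\|_v^{g+2}\prod_{j=0}^{g-1}|j!_\OO|_v .
$$
\end{lemma}
\begin{proof}
The formation of $\G$ commutes with base change, so we may suppose that
$x\in A(K_v)$. Replace $L$, $\theta$ and $s$ by their translates under
$x$; we then have to estimate $s(0)$. The translated bundle extends to a
line bundle $\cal L$ on $\G$ with a cubical structure \cite[II.1]{MB}. On
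the integral points of $\G$, the metric defined by $\cal L$ is a constant
multiple of the translated canonical metric. The inequality to be proved
is unchanged if we rescale the metric or $\theta$. So we may use the
metric of $\cal L$, and assume that $\theta$ is a section of $\cal L$
which is not identically zero on the special fibre. Then
$\|\theta\|_v\geq1$.

Let $\G'\subseteq\G$ be the open set where $\theta$ does not vanish. By
the cubical structure, we can normalise the function (\ref{Cube}) so that
it is a unit on a neighbourhood of $\G'\times\{0\}^3$ in $\G^4$. The $f_i$
are therefore regular on $\G'$. So are the $P_j(\partial)f_i$, by the
proposition \ref{Div}. Column operations show that
$\det(P_j(\partial)f_i)=J/c$, where $c$ generates
$\prod_{j<g}j!_\OO\,\OO_v$.

Thus $s/c$ is a section of ${\cal L}^{\otimes(g+2)}$ which is regular on
$\G'$. By the lemma \ref{Wron}, it is also regular on the generic fibre.
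The special fibre is irreducible, so these two open sets contain all the
points of codimension one of the regular scheme $\G$. Hence $s/c$ is
regular on $\G$, and $\|s(0)\|\leq|c|_v$.
\end{proof}

\begin{prop}\label{Slope}
If $A$ is simple, the inequality
\begin{align*}
\frac{g(g+3)}2\,\adeg\ell\ \leq\ &\frac{g+4}2\,h(A)+
\frac{g(g+2)}4\log2\pi\\
&+\frac12\sum_{j=0}^{g+1}\log\big(j!\,(g+2j+1)\big)
-\frac12\sum_{j=0}^{g-1}\log{\rm N}(j!_\OO)
\end{align*}
holds.
\end{prop}
\begin{proof}
Take the $X_i$ and $\partial$ over $K$. The section $s$ is non-zero by the
lemma \ref{Nonzero}. Let $Z_n$ be the set of the $n$-torsion points at
which $s$ does not vanish. It is Galois stable and its points have
canonical height zero. Hence
$$
\sum_vn_v\,\frac1{\#Z_n}\sum_{x\in Z_n}\log\|s(x)\|_v=0 .
$$
At an infinite place the sets $Z_n$ are equidistributed for $\mu$, because
the divisor of $s$ is closed and of measure zero. The function $\log\|s\|$
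is upper semicontinuous. Letting $n$ grow, we get
$$
0\leq\sum_{v|\infty}n_v\int\log\|s\|_v\,d\mu+
\sum_{v\nmid\infty}n_v\log\sup\|s\|_v .
$$
Now apply the lemmata \ref{Arch} and \ref{Finite}. Passing from the local
bases to the global ones adds at each place the term
$$
\log\|X_1\wedge\dots\wedge X_g\|_v+\frac{g(g+3)}2\log\|\partial\|_v .
$$
The weighted sum of these terms is $h(A)-\frac12g(g+3)\,\adeg\ell$.
Furthermore
$\sum_{v\nmid\infty}n_v\log|j!_\OO|_v=-\frac12\log{\rm N}(j!_\OO)$. The
terms $\log\|\theta\|_v$ are bounded by (\ref{Key}), and the inequality
follows.
\end{proof}

\section{Application to the heights of simple abelian varieties}

Let $A$ be simple and of Picard type over $k$. The proposition \ref{Ident}
and (\ref{Index}) give
\begin{equation}\label{Lower}
h(A)\geq(g-2)h_k-2\,\adeg\ell-\tfrac12\log d .
\end{equation}
We put $\kappa:=(g+4)/(g(g+3))$, so that $g\kappa\to1$.

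\begin{proof}[Proof of theorem \ref{Fine} (a)]
By the lemma \ref{Stirling}, the second line of the inequality in the
proposition \ref{Slope} equals $\beta g^2/4+o(g^2)$: the terms $\log j!$
with $j<g$ cancel, and the other terms of the first sum are $O(g\log g)$
in total. Thus
$$
\adeg\ell\leq\kappa\,h(A)+\tfrac12(\beta+\log2\pi)+o(1),
$$
where the error depends only on $g$ and $k$. Inserting this in
(\ref{Lower}), we obtain
$$
(1+2\kappa)\big(h(A)-gh_k\big)\geq
-(2+2g\kappa)h_k-\tfrac12\log d-\beta-\log2\pi-o(1).
$$
By (\ref{CS}), the right side tends to $-6h_k-\gamma-2\log2\pi$.
\end{proof}

For the remaining statements we need the averaged Colmez formula
(\cite{AGHM}, \cite[Th.~1.1]{YZ}). Let $E$ be a C.M. field of degree $2g$,
with real subfield $F$, and let $\eta$ be the quadratic character of
$E|F$. Write $h(\Phi)$ for the height of an abelian variety with complex
multiplication by $\OO_E$ of type $\Phi$. Then
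\begin{align}
\frac1{2^g}\sum_\Phi h(\Phi)
&=-\frac12\frac{L'(0,\eta)}{L(0,\eta)}-\frac14\log\frac{|d_E|}{d_F}
\nonumber\\
&=\frac12\sum_\rho\re\frac1{1-\rho}-\frac g4(\gamma+\log4\pi).
\label{Aver}
\end{align}
Here $d_E$ and $d_F$ are the discriminants, and $\rho$ runs over the
non-trivial zeros of $L(s,\eta)$. The second equality comes from the
functional equation and the Hadamard product. The case $g=1$ yields the
following known estimate (compare \cite{C2}).

\begin{lemma}\label{Growth}
There is a $c>0$ such that $h_k-h_0\geq c\log d$ for all
$k\neq\Q(\sqrt{-3})$.
\end{lemma}
\begin{proof}
The set of zeros is stable under $\rho\mapsto1-\overline\rho$. If $t$ is
the imaginary part of $\rho$, then
$$
\re\frac1{1-\rho}+\re\frac1{\overline\rho}\geq\frac1{1+t^2}\geq
\frac12\,\re\frac1{2-\rho}.
$$
The Hadamard product gives
$\sum_\rho\re(2-\rho)^{-1}=\frac12\log d+O(1)$. By (\ref{Aver}), we have
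$h_k\geq\frac1{16}\log d-O(1)$. This settles all but finitely many fields.
For the others, $h_k>h_0$ by \ref{Known} (a).
\end{proof}

\begin{proof}[Proof of theorem \ref{Main}]
For $k=\Q(\sqrt{-3})$ we use \ref{Fine} (a) and
$-6h_0-\gamma-2\log2\pi>0.239$. For the other fields, we discard the last
sum in the proposition \ref{Slope}, which is non-negative. This gives
$\adeg\ell\leq\kappa h(A)+O(\log g)$, with an absolute implied constant.
By (\ref{Lower}) and the lemma \ref{Growth},
$$
(1+2\kappa)\big(h(A)-gh_0\big)\geq
\big(c(g-2)-\tfrac12\big)\log d-O(\log g).
$$
The right side tends to infinity with $g$, uniformly in $k$.
\end{proof}

We now construct the varieties of small height. Let $F$ be a totally real
Galois extension of $\Q$ of degree $g\geq3$, with $d_F$ prime to $d$. Let
$E:=kF$ and $\Gamma:={\rm Gal}(E|k)$. Then
${\rm Gal}(E|\Q)=\Gamma\times\{1,\tau\}$, where $\tau$ is complex
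conjugation. Consider the type $\Phi_1:=(\Gamma\setminus\{1\})\cup\{\tau\}$.
The formula in the next lemma is a case of a result of Yang and Yin
\cite{YY}.

\begin{lemma}\label{CM}
There is a simple abelian variety of Picard type over $k$ with complex
multiplication by $\OO_E$ of type $\Phi_1$. Its height is
$$
h(\Phi_1)=(g-4)h_k+\frac4g\cdot\frac1{2^g}\sum_\Phi h(\Phi).
$$
\end{lemma}
\begin{proof}
An element $x$ with $\Phi_1x=\Phi_1$ lies in $\Gamma$, since $g-1\neq1$.
It then satisfies $\tau x=\tau$. So $\Phi_1$ is primitive and the abelian
varieties of this type are simple. Their signature is $(g-1,1)$.

Choose $\xi\in E$ with $\overline\xi=-\xi$ and with positive imaginary
part at the embeddings in $\Phi_1$. The different ${\mathfrak D}$ of $E$
is $\sqrt{-d}$ times that of $F$, so $\xi{\mathfrak D}$ comes from an
ideal of $F$. The extension $E|F$ ramifies at a finite place. By class
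field theory, the norm maps the class group of $E$ onto the narrow class
group of $F$. Hence there are an ideal $\mathfrak a$ of $E$ and a totally
positive $u\in F$ with
$u\xi\,{\mathfrak a}\overline{\mathfrak a}\,{\mathfrak D}=\OO_E$. The form
${\rm Tr}_{E/\Q}(u\xi\overline xy)$ defines a principal polarisation of
$\C^{\Phi_1}/{\mathfrak a}$, whose Rosati involution is complex
conjugation.

Encode a type $\Phi$ by the function $\varepsilon:\Gamma\to\{\pm1\}$ which
is $1$ exactly on $\Gamma\cap\Phi$. By \cite[Th.~0.3]{C1}, the height
$h(\Phi)$ depends linearly on the function $x\mapsto\#(\Phi\cap x\Phi)$.
For $x\in\Gamma$, the values of this function at $x$ and $\tau x$ are
$\frac12\sum_y(1\pm\varepsilon(y)\varepsilon(xy))$. Thus there is a
function $b$ on $\Gamma$, with $b(x)=b(x^{-1})$, such that
$$
h(\Phi)=\sum_{x,y\in\Gamma}b(xy^{-1})\varepsilon(x)\varepsilon(y)
$$
for all $\Phi$; a constant term can be absorbed in $b(1)$. The mean over
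all types is $g\,b(1)$. For $\varepsilon=1$ the variety is a product of
elliptic curves with complex multiplication by $\OO$, so $\sum_xb(x)=h_k$.
Changing one sign gives $h(\Phi_1)=gh_k-4(h_k-b(1))$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Fine} (b)]
Put $\lambda:=\log|d_E|$ and let $\Delta:=e^{\lambda/2g}$ be the root
discriminant of $E$. The zeros in (\ref{Aver}) are among the non-trivial
zeros of $\zeta_E$, and we bound the sum over all of the latter.

By \cite[Lemma 3]{St}, at most one of them satisfies
$|1-\rho|<1/(4\lambda)$, and it is real and simple. As $E$ is Galois over
$\Q$, such a zero belongs to the zeta function of a quadratic subfield
\cite[Th.~3]{St}. This subfield has discriminant at most $\Delta^2$ in
absolute value. By Siegel's theorem, the zero contributes
$O_\epsilon(\Delta^\epsilon)$ for every $\epsilon>0$.

Put $s_0:=1+1/\lambda$. Any other zero satisfies $|s_0-\rho|\leq5|1-\rho|$,
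so that $\re(1-\rho)^{-1}\leq25\,\re(s_0-\rho)^{-1}$. The Hadamard product
of $\zeta_E$ gives
$$
\sum_\rho\re\frac1{s_0-\rho}\leq\frac1{s_0}+\frac1{s_0-1}+\frac\lambda2
=O(\lambda),
$$
because the logarithmic derivatives of $\zeta_E$ and of its gamma factor
are negative at $s_0$. With (\ref{Aver}) and the lemma \ref{CM}, we find
$$
m_k(g)\leq O(\log\Delta)+O_\epsilon(\Delta^\epsilon/g).
$$

For any $g\geq3$, take for $F$ the subfield of degree $g$ of $\Q(\mu_p)$,
where $p$ is the least prime congruent to $1$ modulo $2gd$. By Linnik's
theorem, $\Delta$ is bounded by a fixed power of $gd$. For a small enough
$\epsilon$ we get $m_k(g)\leq C_k\log g$.

Finally, by the theorem of Golod and Shafarevich, there is a real
quadratic field of discriminant prime to $d$ whose $2$-class field tower
is infinite. The layers $F$ of this tower are totally real and Galois over
$\Q$, and $\Delta$ is the same for all of them. Along their degrees,
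$m_k(g)$ is bounded above.
\end{proof}

{\bf Remark.} In the proof of the lower bounds, simplicity is used only in
the lemma \ref{Nonzero}. The bounds therefore hold whenever $J\neq0$. Some
such hypothesis is needed, since the product $A_0$ of section 2 has height
exactly $gh_k$. The restriction on the signature is more serious: the
lemma \ref{Witt} and the construction of $J$ both require $\ft_K^-$ to be
a line.

\end{document}
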